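\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Holonomy groups of weak limits of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a smooth volume preserving intrinsic flat limit of closed K\"ahler manifolds is K\"ahler, and that the same is true for every other connected Riemannian holonomy group. No curvature bound is assumed and the topology may vary along the sequence. We also show that on an arbitrary fixed manifold the holonomy group is semicontinuous under locally uniform convergence of the metrics, which was known for $C^1$ convergence, and we prove a rigidity estimate with the optimal exponent for parallel structures under Lipschitz maps of degree one.
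\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the holonomy group of a Riemannian manifold under limits which control no derivative of the metric. Our main result (Theorem \ref{main}) says that if closed K\"ahler manifolds converge in the intrinsic flat sense, and without loss of volume, to a closed Riemannian manifold, then the limit metric is K\"ahler. The same holds with $U(m)$ replaced by any connected Riemannian holonomy group, for instance $SU(m)$, $Sp(m)Sp(1)$, $G_2$ or $SO(k)\times SO(n-k)$. Neither the curvature nor the topology of the approximating manifolds is restricted.

The question of how the holonomy group depends on the metric has been studied by O.~M\"uller \cite{mueller} and G\"otzfried \cite{goetzfried}, who proved semicontinuity on a fixed manifold under $C^1$ convergence. Their arguments use the differential equation of parallel transport, and below $C^1$ the coefficients of this equation no longer converge. To our knowledge the question has been open for weaker notions of convergence, unless a curvature bound is imposed. Besides intrinsic flat limits we treat $C^0$ limits, and more generally $L^{n/2}$ limits with a one-sided bound, on manifolds which need not be compact or complete (Theorem \ref{fixed}).

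Our approach replaces parallel transport by the Hodge Laplacian. By a theorem of Chern \cite{chern}, parallel endomorphisms of the bundle of forms commute with this operator. Conversely, an endomorphism which commutes with it is parallel. The commutation relation can be expressed through $d$ and its adjoint alone and therefore, as in Teleman's Hodge theory on Lipschitz manifolds \cite{teleman}, it involves no derivative of the metric. We show that it survives in the limit, that the endomorphisms converge strongly, and that they determine the holonomy group.

The sections are arranged as follows.

In section 2 we collect some facts on the Hodge Laplacian and we show that a connected holonomy group can be recovered from its commutant on the exterior algebra.

Section 3 contains a compactness theorem for parallel endomorphisms and the proof of the main result.

Sequences of metrics on a fixed manifold are considered in section 4. Here we obtain the result for every closed subgroup of $O(n)$.

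In section 5 we prove a quantitative version for Lipschitz maps of degree one, in the spirit of the rigidity estimate of Friesecke, James \& M\"uller \cite{fjm}.

An example in the appendix shows that the main result is false without the convergence of the volumes, even for uniformly equivalent metrics on a torus.

\section{Preliminaries}

In this section we fix the notation and prove some results about a single Riemannian manifold.

All manifolds are smooth, connected, without boundary and of dimension $n\ge2$. Metrics are smooth but need not be complete. We write $\Lambda M$ for the bundle of forms of all degrees and $\Omega_c(M)$ for its smooth sections with compact support. The $L^2$ product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and pointwise norms of linear maps are Hilbert--Schmidt norms. We let $D=d+\delta$ and $\Delta=D^2$, so that $\|Du\|^2=\|du\|^2+\|\delta u\|^2$ for $u\in\Omega_c(M)$.

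\subsection{Hodge Laplacian}
Let $\mathcal P(M)$ be the finite dimensional algebra of parallel endomorphisms of $\Lambda M$. They are not required to preserve the degree. The first statement of the following Lemma goes back to Chern \cite{chern}.

\begin{lemma}\label{chern}
Every $P\in\mathcal P(M)$ commutes with $\Delta$. If $|P|\le1$, then for all $u,w\in\Omega_c(M)$
\begin{align}
\langle DPu,Dw\rangle=\langle Du,DP^*w\rangle\quad\text{and}\quad\|DPu\|\le\|Du\|.\label{commute}
\end{align}
\end{lemma}
\begin{proof}
The Weitzenb\"ock formula reads $\Delta=\nabla^*\nabla+\sum_\alpha\rho(\omega_\alpha)\rho(R\omega_\alpha)$. Here $\omega_\alpha$ is an orthonormal basis of $\Lambda^2=\mathfrak{so}(n)$, $\rho$ is the action on forms and $R$ is the suitably normalized curvature operator. Since $R$ is symmetric and takes values in the holonomy algebra $\mathfrak h$, it vanishes on $\mathfrak h^\perp$, and we may sum over a basis of $\mathfrak h$ only. As $P$ commutes with $\nabla$ and with $\rho(\mathfrak h)$, it commutes with $\Delta$. This gives the identity in \eqref{commute}. The endomorphism $Q=(1-P^*P)^{1/2}$ is parallel as well, and hence
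\[
\|DPu\|^2+\|DQu\|^2=\langle(P^*P+Q^2)\Delta u,u\rangle=\|Du\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{converse}
Let $P$ be an endomorphism of $\Lambda M$ of class $L^2_{loc}$ such that
\begin{align}
\langle P\beta,\Delta\gamma\rangle=\langle P\Delta\beta,\gamma\rangle\quad\text{for all }\beta,\gamma\in\Omega_c(M).\label{weak}
\end{align}
Then $P\in\mathcal P(M)$.
\end{lemma}
\begin{proof}
We have $\Delta(P\beta)=P\Delta\beta$ in the sense of distributions. Thus $P\in H^k_{loc}$ implies $P\in H^{k+2}_{loc}$, and $P$ is smooth. For a function $\phi$ we have $\Delta(\phi\beta)=\phi\Delta\beta+(\Delta\phi)\beta-2\nabla_{\nabla\phi}\beta$. Inserting this into $\Delta(\phi P\beta)=P\Delta(\phi\beta)$ we find $\nabla_{\nabla\phi}(P\beta)=P\nabla_{\nabla\phi}\beta$ for all $\phi$ and $\beta$.
\end{proof}

We fix a properly supported parametrix $G$ of $D$. It is a pseudodifferential operator of order $-1$, and $S=1-GD$ is smoothing. We need two standard mapping properties.

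\begin{lemma}\label{cz}
Let $T$ be a properly supported classical pseudodifferential operator of order at most zero between vector bundles on $M$, and let $\nu$ be a bundle valued measure supported in a compact set $K$. If $T\nu\in L^1$, then for $\lambda>0$
\[
\vol\{|T\nu|>\lambda\}\le C(T,K)\,\lambda^{-1}|\nu|(K).
\]
If $T$ has order $-1$, then it maps bounded sets of such measures to precompact subsets of $L^1$.
\end{lemma}
\begin{proof}
Using a partition of unity we may work in coordinates. Let $T_s$ be $T$ followed by a mollification at scale $s$. These operators form a bounded family of order zero, so they are of weak type $(1,1)$ uniformly in $s$ (see \cite[Chapters I and VI]{stein}). Since $T_s$ has a smooth kernel, the weak type inequality extends from $L^1$ to measures. Now $T_s\nu\to T\nu$ in $L^1$ gives the first claim. If $T$ has order $-1$, its kernel $k(x,y)$ is smooth off the diagonal and bounded by $C|x-y|^{1-n}$. Hence $y\mapsto k(\cdot,y)$ is a continuous map from $K$ to $L^1$, and the second claim follows.
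\end{proof}

\subsection{Holonomy groups}
For subgroups of $O(n)$ we write $H'\le H$ if $H'$ is conjugate in $O(n)$ to a subgroup of $H$. If $H$ is closed, then $\Hol(M)\le H$ holds if and only if the quotient $F(M)/H$ of the orthonormal frame bundle has a parallel section. In particular the metric is K\"ahler for some complex structure if and only if $\Hol(M)\le U(n/2)$.

By a \emph{restricted holonomy group} we mean the holonomy group of a simply connected Riemannian manifold, written in an orthonormal frame. We use the following classical facts, none of which requires completeness (see \cite[Section IV.5]{kn}, \cite{simons} and \cite[Chapter 10]{besse}). Such a group $H$ is compact and connected. There is an orthogonal splitting $\R^n=V_0\oplus\dots\oplus V_k$ with $H=H_1\times\dots\times H_k$, where $H_j$ acts irreducibly on $V_j$ and trivially on the other summands. Each $H_j$ is one of the groups
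\[
SO(m),\quad U(m),\quad SU(m),\quad Sp(m),\quad Sp(m)Sp(1),\quad G_2,\quad Spin(7)
\]
of Berger's list, or the connected isotropy group of an irreducible symmetric space. We need two consequences of this list. First, in each dimension there are only finitely many restricted holonomy groups up to conjugation. Second, if $\End_{H_j}(V_j)\cong\C$, then either $H_j=SU(m)$ or $H_j$ contains all unit scalars. (A symmetric space with this property is Hermitian.)

For a closed subgroup $H\subset O(n)$ we define
\[
\hat H=\{a\in O(n)\ |\ a\text{ commutes with }\End_H(\Lambda\R^n)\}.
\]
This is a closed subgroup which contains $H$.

\begin{proposition}\label{hat}
Every restricted holonomy group satisfies $\hat H=H$.
\end{proposition}
\begin{proof}
Let $a\in\hat H$. Since $a$ commutes with equivariant projections, it preserves every $H$-invariant subspace of $\Lambda\R^n$ and of its complexification. It also fixes every $H$-invariant form $\varphi$, because it fixes $1$ and commutes with $\varphi\wedge\cdot\,$. Hence $a$ is the identity on $V_0$ and preserves each $V_j$. Extending endomorphisms of $\Lambda V_j$ by zero, we see that $a|_{V_j}\in\hat H_j$. We may therefore assume that $H$ acts irreducibly on $V=\R^n$. In what follows we are free to multiply $a$ by elements of $H$.

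As $a$ preserves the Lie algebra $\mathfrak h\subset\Lambda^2V$, it normalizes $H$, and we may assume that it preserves a maximal torus $T$ and a Weyl chamber. Let $v\in\Lambda V_\C$ be a highest weight vector. Then $av$ is a highest weight vector in the irreducible module generated by $v$, and so $a$ fixes the weight of $v$. Choose $\xi$ in the open chamber such that the distinct weights $\mu_1,\dots,\mu_r$ of $V_\C$ satisfy $\mu_1(\xi)>\dots>\mu_r(\xi)$, and let $m_j$ be their multiplicities. The sum of the first $l$ weight spaces is stable under $T$ and under the positive root vectors. Its top exterior power is therefore spanned by a highest weight vector of weight $m_1\mu_1+\dots+m_l\mu_l$. It follows that $a$ fixes every $\mu_j$. Since $V$ is faithful, $a$ centralizes $T$.

An automorphism of a compact connected Lie group which is the identity on a maximal torus is inner \cite[Chapter IX, \S4]{bourbaki}. Thus we may assume that $a\in\End_H(V)$. Then $a$ lies in the center of this algebra, which is $\R$, $\C$ or $\mathbb H$.

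If $\End_H(V)=\C$, then $a$ is a unit scalar. Either $H$ contains all unit scalars, or $H=SU(m)$ and $a$ fixes the complex volume form. In both cases $a\in H$.

In the other cases $a=\pm1$, and we have to exclude that $a=-1\notin H$. The center of $H$ lies in the center of $\End_H(V)$, so it would be trivial. Then all weights belong to the root lattice and zero is a weight of $V_\C$. Consequently $\det(1-h)=0$ for all $h\in H$. This determinant is the difference of the characters of $\Lambda^{even}V$ and $\Lambda^{odd}V$, so these two modules are isomorphic. An isomorphism between them does not commute with $a=-1$, which is a contradiction.
\end{proof}

\section{Intrinsic flat convergence}

The intrinsic flat distance between oriented Riemannian manifolds was introduced by Sormani \& Wenger \cite{sw}. It allows thin regions of arbitrary length and topology to disappear in the limit. We use it only through the following consequence of \cite[Theorem 4.2]{sw}. If closed oriented manifolds $M_i$ converge to $M$ in the intrinsic flat sense, then $M$ and all $M_i$ have distance preserving embeddings into one metric space $Z$ such that
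\begin{align}
\int_{M_i}h_0\,dh_1\wedge\dots\wedge dh_n\to\int_Mh_0\,dh_1\wedge\dots\wedge dh_n\label{currents}
\end{align}
for all Lipschitz functions $h_0,\dots,h_n$ on $Z$ with $h_0$ bounded. The convergence is called \emph{volume preserving} if in addition $\vol(M_i)\to\vol(M)$. Portegies \cite{portegies} proved that the eigenvalues of the Laplacian on functions are upper semicontinuous under this convergence. We refer to \cite{sormani} for its role in the study of scalar curvature.

We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $M_i$ and $M$ be closed oriented Riemannian $n$-manifolds such that $M_i\to M$ in the volume preserving intrinsic flat sense. If $H$ is a restricted holonomy group and $\Hol(M_i)\le H$ for all $i$, then $\Hol(M)\le H$.

In particular, $M$ is K\"ahler if all $M_i$ are K\"ahler. If all $M_i$ are simply connected, then $\Hol(M)\le\Hol(M_i)$ for large $i$.
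\end{theorem}

For noncollapsed sequences with bounded Ricci curvature, special holonomy is known to pass to the regular part of the limit, where the metrics converge in $C^{1,\alpha}$ (see Cheeger, Colding \& Tian \cite{cct}). Limits of K\"ahler manifolds with a lower Ricci bound have been studied by Liu \& Sz\'ekelyhidi \cite{ls}. These works allow singular limits, which we do not consider, but they depend on the curvature bound.

For an arbitrary closed subgroup $H$ our proof gives $\Hol(M)\le\hat H$. We do not know whether $\hat H$ can be replaced by $H$ in this generality when the topology varies.

It is convenient to work with a notion of convergence which also covers the situations of sections 4 and 5.

\begin{definition}\label{measure}
Oriented Riemannian manifolds $M_i$ \emph{converge in measure} to an oriented Riemannian manifold $M$ if there are open sets $U_i\subset M_i$, locally Lipschitz maps $f_i:U_i\to M$ and $\chi_i:U_i\to[0,1]$, and measurable fields of orientation preserving isometries $O_i(x):T_xM_i\to T_{f_i(x)}M$ with the following properties. For every compact $K\subset M$ the set $V_i(K)=f_i^{-1}(K)\cap\supp\chi_i$ is compact, and
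\begin{align}
&|df_i|+|d\chi_i|\le C(K)\quad\text{a.e. on }V_i(K),\label{bounded}\\
&\int_{V_i(K)}\big(|df_i-O_i|+|d\chi_i|+1-\chi_i\big)\to0,\label{strain}\\
&\int_{U_i}\chi_i\,\phi\circ f_i\to\int_M\phi\quad\text{for all }\phi\in C_c^\infty(M).\label{mass}
\end{align}
\end{definition}

\begin{lemma}\label{flat}
Under the assumptions of Theorem \ref{main} the manifolds $M_i$ converge to $M$ in measure.
\end{lemma}
\begin{proof}
For a Lipschitz function $h$ on a metric space let $\lip(h,z)$ be the limit as $r\to0$ of its Lipschitz constant on $B_r(z)$. This is upper semicontinuous in $z$. By a theorem of Di Marino, Gigli \& Pratelli \cite[Theorem 1.1]{dgp}, a Lipschitz function on a subset of a metric space has a Lipschitz extension to the whole space with the same value of $\lip$ at every point of the subset.

We embed $M$ isometrically into some $\R^N$ by Nash's theorem and extend the coordinate functions in this way. We obtain a Lipschitz map $F:Z\to\R^N$ such that $\ell=\sum_a\lip(F^a,\cdot)^2$ is upper semicontinuous and equal to $n$ on $M$. Almost everywhere on $M_i$ we have $|dF|^2\le\ell$. Let $\pi:\mathcal N\to M$ be the nearest point projection of a tubular neighborhood in $\R^N$, and let $\theta\in C_c^\infty(\mathcal N,[0,1])$ be equal to $1$ near $M$. We set
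\[
U_i=M_i\cap F^{-1}(\mathcal N),\qquad f_i=\pi\circ F,\qquad\chi_i=\theta\circ F.
\]
Then $\supp\chi_i$ is compact and \eqref{bounded} holds. For a smooth $n$-form $\omega$ on $M$ we expand $\theta\pi^*\omega$ in the coordinates of $\R^N$, and \eqref{currents} gives
\begin{align}
\int_{U_i}h\,\chi_if_i^*\omega\to\int_Mh\,\omega\label{pull}
\end{align}
for all bounded Lipschitz functions $h$ on $Z$.

Let $\Psi(A)=(|A|^2/n)^{n/2}$, so that $\det A\le\Psi(A)$. Given $\eps>0$, every sufficiently small neighborhood $W$ of $M$ in $Z$ has the property that $\chi_i=1$ and $\Psi(df_i)\le1+\eps$ a.e. on $M_i\cap W$. We apply \eqref{pull} to the volume form, with $0\le h\le1$, $h=1$ on $M$ and $h=0$ outside $W$. This yields $\vol(M)\le(1+\eps)\liminf\vol(M_i\cap W)$. Since $\eps$ is arbitrary and the volumes converge, we conclude that $\vol(M_i\setminus W)\to0$ for every neighborhood $W$ of $M$.

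Hence the integrals of $|d\chi_i|$, $1-\chi_i$ and $(\Psi(df_i)-1)_+$ over $\supp\chi_i$ tend to zero. By \eqref{pull} the integral of $\chi_i(1-\det df_i)$ tends to zero as well. The continuous function
\[
A\mapsto1-\det A+2(\Psi(A)-1)_+
\]
is nonnegative and vanishes exactly on $SO(n)$. As $df_i$ is bounded, \eqref{strain} follows if we let $O_i$ be a measurable choice of an orientation preserving isometry closest to $df_i$. Finally \eqref{pull} and \eqref{strain} imply \eqref{mass}.
\end{proof}

\subsection{Transplanting tensors}
In this and the next subsection we assume that $M_i\to M$ in measure. Constants may depend on a compact set $K\subset M$ but not on $i$. We first show that $f_i$ is bijective up to small sets.

\begin{lemma}\label{bij}
There are measurable sets $E_i\subset\supp\chi_i$ and $Y_i\subset M$ such that $f_i:E_i\to Y_i$ is bijective, $\frac12\le\det df_i\le2$ on $E_i$, and for every compact $K$
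\[
\vol(V_i(K)\setminus E_i)+\vol(K\setminus Y_i)\to0.
\]
\end{lemma}
\begin{proof}
Let $\Gamma_i$ be the set where $f_i$ is differentiable, $\frac12\le\det df_i\le2$ and $\chi_i\ge\frac34$. By \eqref{strain} we have $\vol(V_i(K)\setminus\Gamma_i)\to0$. The function
\[
m_i(y)=\sum_{x\in f_i^{-1}(y)}\chi_i(x)\operatorname{sgn}\det df_i(x)
\]
satisfies $\int m_i\,\omega=\int\chi_if_i^*\omega$ for compactly supported $n$-forms, by the area formula. So $m_i\to1$ as distributions. For $(n-1)$-forms $\vartheta$ supported in $K$ we have
\[
\Big|\int m_i\,d\vartheta\Big|=\Big|\int d\chi_i\wedge f_i^*\vartheta\Big|\le C\sup|\vartheta|\int_{V_i(K)}|d\chi_i|.
\]
Thus the total variation of $m_i$ tends to zero locally, and $m_i\to1$ in $L^1_{loc}$ by Poincar\'e's inequality.

Let $Y_i$ be the set of all $y\notin f_i(\supp\chi_i\setminus\Gamma_i)$ with $|m_i(y)-1|<\frac14$, and let $E_i=\Gamma_i\cap f_i^{-1}(Y_i)$. The area formula and \eqref{bounded} show that $\vol(K\setminus Y_i)\to0$. For $y\in Y_i$ each preimage in $\supp\chi_i$ contributes at least $\frac34$ to $m_i(y)$, so there is exactly one. It follows that $\vol(E_i\cap V_i(K))=\vol(Y_i\cap K)+o(1)\to\vol(K)$. On the other hand, \eqref{strain} and \eqref{mass} give $\limsup\vol(V_i(K))\le\vol(K)$.
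\end{proof}

We can now move tensors in both directions. For a tensor field $T$ on $M$ we let
\[
\tau_iT=\chi_i\,O_i^*(T\circ f_i),
\]
extended by zero to $M_i$. For a tensor field $z$ on $M_i$ we define $\bar z$ on $M$ by $\bar z(f_i(x))=O_i(x)_*z(x)$ for $x\in E_i$, and $\bar z=0$ outside $Y_i$. Then $\|\bar z\|^2\le2\|z\|^2$. Since $\chi_i-1_{E_i}\det df_i\to0$ in $L^2(V_i(K))$, a change of variables gives
\begin{align}
|\langle z,\tau_i\gamma\rangle-\langle\bar z,\gamma\rangle|\le o(1)\|z\|\sup|\gamma|\label{transfer}
\end{align}
uniformly for $z\in L^2(\Lambda M_i)$ and forms $\gamma$ supported in $K$.

The operator $\tau_i$ is compatible with neither $d$ nor $\delta$. We compare it with
\[
I_i\gamma=\chi_if_i^*\gamma\quad\text{and}\quad J_i\gamma=*^{-1}I_i*\gamma.
\]
The pullback by $O_i$ commutes with $*$, and the pullback by a Lipschitz map commutes with $d$ in the sense of distributions. For $\gamma\in\Omega_c(M)$ supported in $K$ we therefore have
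\begin{align}
|I_i\gamma-\tau_i\gamma|+|J_i\gamma-\tau_i\gamma|&\le C|df_i-O_i|\sup|\gamma|,\label{IJ}\\
|dI_i\gamma-I_id\gamma|+|\delta J_i\gamma-J_i\delta\gamma|&\le C|d\chi_i|\sup|\gamma|\label{dIJ}
\end{align}
on $V_i(K)$, while the left hand sides vanish elsewhere. By \eqref{bounded} and \eqref{strain} the right hand sides tend to zero in $L^2(V_i(K))$.

\subsection{Parallel endomorphisms}
This subsection is devoted to the following compactness result.

\begin{theorem}\label{compact}
Let $M_i\to M$ in measure and let $P_i\in\mathcal P(M_i)$ with $|P_i|\le1$. Then a subsequence of $\bar P_i$ converges in $L^1_{loc}$ to some $P\in\mathcal P(M)$.
\end{theorem}

The proof rests on two Lemmas. The first one provides test forms on $M_i$.

\begin{lemma}\label{recovery}
For every $\beta\in\Omega_c(M)$ there are forms $\beta_i\in\Omega_c(M_i)$ with
\begin{align}
\|\beta_i-\tau_i\beta\|+\|D\beta_i-\tau_iD\beta\|\to0.\label{rec1}
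\end{align}
Moreover, uniformly for $w\in\Omega_c(M_i)$,
\begin{align}
|\langle D\beta_i,Dw\rangle-\langle\tau_i\Delta\beta,w\rangle|\le o(1)(\|w\|+\|Dw\|).\label{rec2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\Lambda M_i)$ onto the closure of $d\Omega_c(M_i)$. Forms in the range of $\Pi$ are closed and forms in its kernel are coclosed. We set
\[
b_i=I_i\beta+\Pi(J_i\beta-I_i\beta)=J_i\beta+(1-\Pi)(I_i\beta-J_i\beta).
\]
Then $db_i=dI_i\beta$ and $\delta b_i=\delta J_i\beta$. Hence $b_i\in H^1_{loc}$, and by \eqref{IJ} and \eqref{dIJ} the forms $b_i$ satisfy \eqref{rec1}.

Choose $\eta\in C_c^\infty(M,[0,1])$ with $\eta=1$ near $\supp\beta$ and let $\zeta_i=\chi_i\,\eta\circ f_i$. This function has compact support and $|d\zeta_i|\le C$. It agrees with $\chi_i$ near every point where $\tau_i\beta$ or $\tau_iD\beta$ is nonzero. Therefore
\[
\|D(\zeta_ib_i)-\zeta_iDb_i\|=\big\||d\zeta_i|\,b_i\big\|\le C\|b_i-\tau_i\beta\|+\big\||d\chi_i|\,\tau_i\beta\big\|\to0,
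\]
and by \eqref{strain} the forms $\zeta_ib_i$ satisfy \eqref{rec1} as well. We let $\beta_i$ be a sufficiently good smooth approximation of $\zeta_ib_i$ in $H^1$.

Applying \eqref{rec1} also to $D\beta$, we get $\|D\beta_i-(D\beta)_i\|\to0$ and $\|D(D\beta)_i-\tau_i\Delta\beta\|\to0$. An integration by parts now gives \eqref{rec2}.
\end{proof}

The second Lemma is a substitute for Rellich's theorem. We cannot expect compactness in $L^2$, since forms of bounded energy may concentrate on the parts of $M_i$ which disappear.

\begin{lemma}\label{rellich}
If $u_i\in\Omega_c(M_i)$ and $\|u_i\|+\|Du_i\|\le C$, then the sequence $\bar u_i$ is precompact in $L^1_{loc}$.
\end{lemma}
\begin{proof}
For $z\in L^2(\Lambda M_i)$ we define form valued measures $I_i^tz$ and $J_i^tz$ on $M$ by $\langle I_i^tz,\gamma\rangle=\langle z,I_i\gamma\rangle$ and $\langle J_i^tz,\gamma\rangle=\langle z,J_i\gamma\rangle$. On compact sets their mass is at most $C\|z\|$. By \eqref{transfer} and \eqref{IJ} the measures
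\[
e_i=\bar u_i-I_i^tu_i\quad\text{and}\quad e_i'=\bar u_i-J_i^tu_i
\]
tend to zero in mass on compact sets. By \eqref{dIJ} the distributions $\delta I_i^tu_i-I_i^t\delta u_i$ and $dJ_i^tu_i-J_i^tdu_i$ are measures of locally bounded mass, uniformly in $i$. So for $\eta\in C_c^\infty(M)$ the measures $\nu_i=\delta(\eta I_i^tu_i)+d(\eta J_i^tu_i)$ have bounded mass. Using $1=GD+S$ we obtain
\begin{align}
\eta\bar u_i=\big(G\nu_i+S(\eta\bar u_i)\big)+\big(G\delta(\eta e_i)+Gd(\eta e_i')\big).\label{split}
\end{align}
By Lemma \ref{cz} the first bracket is precompact in $L^1$. In particular the second bracket belongs to $L^1$, and by the same Lemma it tends to zero in measure. Hence $\eta\bar u_i$ is precompact with respect to convergence in measure. Being bounded in $L^2$, it is precompact in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\beta\in\Omega_c(M)$. By \eqref{commute} and \eqref{rec1} we can apply Lemma \ref{rellich} to $u_i=P_i\beta_i$. Since $\|\bar u_i-\bar P_i\beta\|\to0$, the sequence $\bar P_i\beta$ is precompact in $L^1$. We use countably many $\beta$ which contain a frame of $\Lambda M$ near every point, and we find a subsequence with $\bar P_i\to P$ in $L^1_{loc}$ and $|P|\le1$.

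For $\beta,\gamma\in\Omega_c(M)$ we get from \eqref{rec2} and \eqref{commute}
\begin{align*}
\langle P_i\beta_i,\tau_i\Delta\gamma\rangle&=\langle DP_i\beta_i,D\gamma_i\rangle+o(1)\\
&=\langle D\beta_i,DP_i^*\gamma_i\rangle+o(1)=\langle P_i\tau_i\Delta\beta,\gamma_i\rangle+o(1).
\end{align*}
By \eqref{rec1} and \eqref{transfer} the outer terms converge to the two sides of \eqref{weak}. Lemma \ref{converse} shows that $P$ is parallel.
\end{proof}

A section $s_i$ of $F(M_i)/H$ is transplanted by $f_i$ and $O_i$ to a section $\bar s_i$ of $F(M)/H$ over $Y_i$.

\begin{corollary}\label{structures}
Let $M_i\to M$ in measure, let $H\subset O(n)$ be closed and let $s_i$ be parallel sections of $F(M_i)/H$. Then $\Hol(M)\le\hat H$. If $H$ is a restricted holonomy group, then a subsequence of $\bar s_i$ converges almost everywhere to a parallel section of $F(M)/H$.
\end{corollary}
\begin{proof}
Let $A=(A_1,\dots,A_r)$ be an orthonormal basis of $\End_H(\Lambda\R^n)$. Its stabilizer in $O(n)$ is $\hat H$, so its orbit is a compact set diffeomorphic to $O(n)/\hat H$. The section $s_i$ defines an $r$-tuple in $\mathcal P(M_i)$ which is represented by $A$ in every frame belonging to $s_i$. By Theorem \ref{compact} a subsequence of the transplanted tuples converges almost everywhere to a parallel tuple on $M$. By Lemma \ref{bij} we may assume that almost every point lies in $Y_i$ for large $i$. Hence the limit takes values in the orbit of $A$, and it defines a parallel section of $F(M)/\hat H$. The last statement follows from Proposition \ref{hat}.
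\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first statement follows from Lemma \ref{flat} and Corollary \ref{structures}, and the K\"ahler case is $H=U(n/2)$. If the $M_i$ are simply connected, then the groups $\Hol(M_i)$ fall into finitely many conjugacy classes of restricted holonomy groups. We apply the first statement to each class which occurs infinitely often.\qed

\section{Metrics on a fixed manifold}

Some geometric conditions which involve derivatives of the metric are nevertheless closed under uniform convergence. The best known example is a lower bound for the scalar curvature, by a theorem of Gromov \cite{gromov} which Bamler \cite{bamler} reproved with the Ricci flow. In this section we show that every reduction of the holonomy group is a condition of this kind. The manifold $M$ need not be orientable, and $\Hol^0(g)$ denotes the holonomy group of the universal cover.

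\begin{theorem}\label{fixed}
Let $g_i$ and $g$ be Riemannian metrics on a manifold $M$ such that $g_i\to g$ in $L^{n/2}_{loc}$. Assume that for every compact set $K$ there is $c>0$ with $g_i\ge cg$ on $K$ for all $i$. If $H\subset O(n)$ is any closed subgroup and $\Hol(g_i)\le H$ for all $i$, then $\Hol(g)\le H$. Moreover $\Hol^0(g)\le\Hol^0(g_i)$ for large $i$.

In particular, these conclusions hold if $g_i\to g$ locally uniformly.
\end{theorem}

For smooth metrics this improves \cite[Theorem 1]{mueller} and \cite[Corollary 1.2 and Theorem 1.3]{goetzfried}, where $C^1$ convergence is assumed. For $H=\{1\}$ it is a form of Reshetnyak's rigidity theorem \cite{reshetnyak}, whose Riemannian version is due to Kupferman, Maor \& Shachar \cite{kms}.

\begin{proof}
We lift all metrics to the universal cover $\tilde M$ and choose an orientation. The volume densities of $g_i$ with respect to $g$ converge to $1$ in measure and are bounded by $|g_i|^{n/2}$, so they converge in $L^1_{loc}$. The lower bound on $g_i$ gives \eqref{bounded} for the identity map. Hence $(\tilde M,g_i)\to(\tilde M,g)$ in measure, with $f_i=\operatorname{id}$, $\chi_i=1$ and $O_i=(g^{-1}g_i)^{1/2}$. The statement on $\Hol^0$ follows from Corollary \ref{structures} and the finiteness of the number of conjugacy classes.

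Now let $\Hol(g_i)\le H$. Then there are parallel sections $s_i$ of $F(\tilde M,g_i)/H$ which are invariant under deck transformations. We pick a frame $e_i$ belonging to $s_i$. In this frame the holonomy group of $(\tilde M,g_i)$ is a subgroup of $H$. After passing to a subsequence it equals $a_iH_0a_i^{-1}$, where $H_0$ is a fixed restricted holonomy group and $a_i\to a$ in $O(n)$. Since $H$ is closed, we also have $aH_0a^{-1}\subset H$. Parallel transport of $e_ia_i$ defines a parallel section $t_i$ of $F(\tilde M,g_i)/H_0$, and
\[
s_i=p_{a_i}(t_i),\quad\text{where}\quad p_b(eH_0)=eb^{-1}H.
\]
We identify the frame bundles by means of $O_i$. By Corollary \ref{structures} a subsequence of $t_i$ converges almost everywhere to a $g$-parallel section $t$. Therefore $s_i$ converges almost everywhere to the $g$-parallel section $p_a(t)$ of $F(\tilde M,g)/H$. As $s_i$ and $O_i$ are invariant under deck transformations, so is $p_a(t)$, and it descends to $M$.
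\end{proof}

\section{Maps of degree one}

Friesecke, James \& M\"uller \cite{fjm} proved that the $L^2$ distance of the gradient of a map on a bounded Lipschitz domain in $\R^n$ from a single rotation is controlled by its $L^2$ distance from $SO(n)$. An analogous estimate for maps of a closed manifold to itself is due to Conti, Dolzmann \& M\"uller \cite{cdm24}. In the euclidean case the estimate says that the local rotation carries a parallel frame to a nearly parallel frame. Here we prove such a statement for parallel endomorphisms, and hence for parallel forms, complex structures and splittings. The constant does not depend on the domain of the map.

\begin{theorem}\label{rigidity}
Let $M$ be a closed oriented Riemannian manifold and let $L\ge1$. There is $C=C(M,L)$ with the following property. Let $M'$ be a closed oriented Riemannian manifold, let $f:M'\to M$ be an $L$-Lipschitz map of degree one, and let $O(x):T_xM'\to T_{f(x)}M$ be a measurable field of orientation preserving isometries. Then for every $P'\in\mathcal P(M')$ with $|P'|\le1$ there is $P\in\mathcal P(M)$ such that
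\begin{align}
\int_{M'}|P'-O^*(P\circ f)|^2\le C\int_{M'}|df-O|^2.\label{fjm}
\end{align}
\end{theorem}

The power on the right hand side cannot be improved. Indeed, let $M=M'$ be a flat complex $2$-torus, let $P'$ be a multiple of the complex structure on $1$-forms, let $f=\operatorname{id}+tX$ and let $O$ be the rotation in the polar decomposition of $df$. If the skew part of $\nabla X$ does not commute with $P'$, then for the best choice of $P$ both sides of \eqref{fjm} are of order $t^2$.

We also record a qualitative consequence of Corollary \ref{structures}.

\begin{corollary}\label{gap}
Let $M$ be closed and oriented, and let $H$ be a restricted holonomy group with $\Hol(M)\not\le H$. There is $\eps>0$ such that $\vol(M')\ge\vol(M)+\eps$ for every closed oriented $M'$ with $\Hol(M')\le H$ which admits a $1$-Lipschitz map of degree one to $M$.
\end{corollary}
\begin{proof}
Otherwise there are such maps $f_i:M_i\to M$ with $\int(1-\det df_i)=\vol(M_i)-\vol(M)\to0$. A linear contraction $A$ satisfies $\operatorname{dist}^2(A,SO(n))\le C(1-\det A)$. Hence $M_i\to M$ in measure with $\chi_i=1$, where \eqref{mass} holds because the degree is one. This contradicts Corollary \ref{structures}.
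\end{proof}

In the proof of the Theorem we split the error terms into an $L^2$ part and an $L^1$ part, a device which is familiar from rigidity estimates with mixed growth \cite{cdm14}.

\begin{proof}[Proof of Theorem \ref{rigidity}]
Suppose that there are $M_i$, $f_i$, $O_i$ and $P_i$ with
\[
\|P_i-\tau_iP\|>i\,\|df_i-O_i\|\quad\text{for all }P\in\mathcal P(M),
\]
where $U_i=M_i$ and $\chi_i=1$. Integrating $1\le2\det df_i+C|df_i-O_i|^2$ gives $\vol(M_i)\le C+C\|df_i-O_i\|^2$. Choosing $P=0$, we see that $\|df_i-O_i\|\to0$ and that the volumes are bounded. As the degree is one, $M_i\to M$ in measure.

Let $Q_i$ be the $L^2$-orthogonal projection of $\bar P_i$ onto $\mathcal P(M)$. The $Q_i$ are bounded in every $C^k$ norm. We set
\[
R_i=P_i-\tau_iQ_i,\qquad\sigma_i=\|R_i\|,\qquad\eps_i=\sigma_i/i.
\]
Then $|R_i|\le C$, $0<\sigma_i\le C$ and $\|df_i-O_i\|<\eps_i$.

First we make the estimates of section 3 quantitative. In the proof of Lemma \ref{bij} we now have $m_i=1$ a.e., and $\vol(M_i\setminus\Gamma_i)\le C\eps_i^2$ by Chebyshev's inequality. Hence $\vol(M\setminus Y_i)\le C\eps_i^2$. The latter volume equals $\int_{M_i\setminus E_i}\det df_i$, and $\det df_i\ge\frac12$ on $\Gamma_i$. Therefore
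\begin{align}
\vol(M_i\setminus E_i)+\vol(M\setminus Y_i)\le C\eps_i^2.\label{bad}
\end{align}
So \eqref{transfer} holds with $C\eps_i$ in place of $o(1)$. In Lemma \ref{recovery} we take $\eta=1$, and \eqref{IJ} shows that the errors in \eqref{rec1} and \eqref{rec2} are at most $C\eps_i\|\beta\|_{C^2}$. From \eqref{bad} we also get
\begin{align}
\sigma_i^2\le2\|\bar R_i\|^2+C\eps_i^2\quad\text{and}\quad\|\bar R_i-(\bar P_i-Q_i)\|\le C\eps_i.\label{norm}
\end{align}

Let $\beta$ be a smooth form on $M$ and let $v_i=P_i\beta_i-(Q_i\beta)_i$. Then
\begin{align}
\|v_i-R_i\tau_i\beta\|\le C\eps_i.\label{v}
\end{align}
We apply \eqref{rec2} to the pairs $(\beta,P_i^*w)$ and $(Q_i\beta,w)$ and use Lemma \ref{chern} on both manifolds. This gives
\begin{align}
|\langle Dv_i,Dw\rangle-\langle R_i\tau_i\Delta\beta,w\rangle|\le C\eps_i(\|w\|+\|Dw\|)\label{eq}
\end{align}
for all smooth forms $w$ on $M_i$. With $w=v_i$ we obtain $\|v_i\|+\|Dv_i\|\le C\sigma_i$.

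We claim that $\bar R_i\beta/\sigma_i$ is precompact in $L^2$. Since $\chi_i=1$, formula \eqref{split} with $\eta=1$ reads
\[
\bar v_i=G(I_i^t\delta v_i+J_i^tdv_i)+S\bar v_i+G\delta(\bar v_i-I_i^tv_i)+Gd(\bar v_i-J_i^tv_i).
\]
We split each of the forms $z=v_i,dv_i,\delta v_i$ into its parts on $E_i$ and on $M_i\setminus E_i$. By \eqref{bad} the operators $I_i^t$ and $J_i^t$ map the second part to a measure of mass at most $C\eps_i\|z\|\le C\eps_i\sigma_i$. They map the first part to a function on $Y_i$ which differs from $\bar z$ at $f_i(x)$ by at most $C|df_i-O_i|(x)\,|z|(x)$. Moreover $\big\||df_i-O_i|\,v_i\big\|\le C\eps_i$ by \eqref{v}. Collecting terms and using \eqref{v} once more, we can write $\bar R_i\beta=k_i+l_i+r_i$ with
\[
\|k_i\|_{H^1}\le C\sigma_i,\qquad\|l_i\|\le C\eps_i,\qquad\vol\{|r_i|>\lambda\}\le C\eps_i\sigma_i\lambda^{-1}.
\]
Here $r_i$ consists of all contributions from $M_i\setminus E_i$. It is a function because the other terms are, so Lemma \ref{cz} applies to it. The sequence $k_i/\sigma_i$ is precompact in $L^2$, and $(l_i+r_i)/\sigma_i\to0$ in measure. If $C_0$ is a bound for $|\bar R_i\beta|$, then
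\[
|\bar R_i\beta|\le|k_i|+|l_i|+\min(|r_i|,C_0)\quad\text{and}\quad\|\min(|r_i|,C_0)\|^2\le C\eps_i\sigma_i=o(\sigma_i^2).
\]
So the functions $|\bar R_i\beta|^2/\sigma_i^2$ are equi-integrable, and the claim follows.

Applying the claim to finitely many $\beta$, we find a subsequence with $\bar R_i/\sigma_i\to R$ in $L^2$. By \eqref{norm} the limit $R$ is nonzero and orthogonal to $\mathcal P(M)$. On the other hand, let $\gamma$ be a smooth form on $M$. From \eqref{eq} with $w=\gamma_i$, \eqref{rec2} and \eqref{v} we get
\[
|\langle R_i\tau_i\beta,\tau_i\Delta\gamma\rangle-\langle R_i\tau_i\Delta\beta,\tau_i\gamma\rangle|\le C\eps_i.
\]
We divide by $\sigma_i$ and pass to the limit with the help of \eqref{transfer}. Then $R$ satisfies \eqref{weak}, and so $R\in\mathcal P(M)$ by Lemma \ref{converse}. This is a contradiction.
\end{proof}

\appendix
\section{K\"ahler metrics with a limit of full holonomy}

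We show that the convergence of the volumes cannot be omitted in Theorem \ref{main}. The example is obtained by shortening a network of curves. This idea was used by Lee \& Topping \cite{lt} for metrics of positive scalar curvature, and here we carry it out with K\"ahler potentials.

\begin{proposition}\label{example}
Let $(M,g_0)$ be a flat complex torus of complex dimension $m\ge2$, let $u\le0$ be a smooth function and let $g=e^{2u}g_0$. Then there are K\"ahler metrics $g_i$ in the K\"ahler class of $g_0$, with $\frac12g\le g_i\le2g_0$, whose distance functions converge uniformly to that of $g$.
\end{proposition}

Uniformly equivalent metrics whose distance functions converge uniformly also converge in the Gromov--Hausdorff and the intrinsic flat sense \cite[Theorem A.1]{hls}. If we choose $u$ such that $g$ has constant positive curvature on a small ball, then $\Hol(g)=SO(2m)$. Since $u$ can be taken arbitrarily small, so can the loss of volume $\vol(g_0)-\vol(g)$.

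\begin{proof}
Let $\eps>0$. We choose a finite set which is $\eps$-dense for $g_0$, and we join each pair of its points by a polygonal path whose $g$-length exceeds their $g$-distance by less than $\eps$. Since $2m\ge3$, we can arrange that the segments of these paths are embedded and meet only in end points.

Along one segment we use unitary coordinates $(s+\sqrt{-1}\,y,z')$ in which the segment lies on the $s$-axis, and we let $\rho^2=y^2+|z'|^2$. We choose a smooth function $a(s)$ with compact support in the interior of the segment and with $e^{2u}-1\le a\le0$ on it. We take $a$ so close to $e^{2u}-1$ in $L^1$ that $\int\sqrt{1+a}\,ds$, summed along any of the paths, exceeds the $g$-length of this path by less than $\eps$.

For small $\kappa>0$ let $\psi:[0,\infty)\to[0,1]$ be a smooth logarithmic cut-off function with $\psi=1$ near $0$, $\psi=0$ on $[\kappa,\infty)$ and $\rho|\psi'|+\rho^2|\psi''|\le\kappa$. The function $\varphi=a(s)y^2\psi(\rho)$ satisfies $\nabla^2\varphi=2a\psi\,dy^2+O(\kappa)$, and the error vanishes on the segment. For small $\kappa$ the functions belonging to different segments have disjoint supports. We denote their sum again by $\varphi$ and we set
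\[
g'=g_0+\tfrac12\big(\nabla^2\varphi+\nabla^2\varphi(J\cdot,J\cdot)\big),
\]
where $J$ is the complex structure. Near a segment we have $g'=g_0+a\psi(ds^2+dy^2)+O(\kappa)$. Hence $(1-C\kappa)g\le g'\le(1+C\kappa)g_0$ with $C$ independent of $\kappa$, and $g'$ is a K\"ahler metric in the class of $g_0$.

The $g'$-length of each of the chosen paths exceeds the $g$-distance of its end points by less than $2\eps$. For $C\kappa\le\min(\eps,\frac12)$ the distance functions therefore satisfy $(1-\eps)d_g\le d_{g'}\le d_g+7\eps$. Now we let $\eps\to0$.
\end{proof}

\end{document}
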